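\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M^{3\times2}}
\newcommand{\Hu}{\mathcal H^1}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\cof}{cof}

\title{Brittle membranes without growth conditions from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the membrane limit of a brittle body whose stored energy is continuous, frame indifferent and $p$-coercive for some $p>1$, with no bound from above. The material may be compressible or incompressible, and deformations may be required to be globally injective. The main tools are: (i) $1$-Lipschitz maps of $\R^3$, close to the identity, which collapse a piece of surface of small area, and (ii) a Lipschitz truncation in $SBV$ whose constants do not depend on the norm used to measure gradients.
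\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the passage from three-dimensional finite elasticity with Griffith fracture to a membrane theory. For elastic bodies with standard $p$-growth the $\Gamma$-limit is due to Le Dret and Raoult \cite{LDR}. Determinant constraints were treated in \cite{BB,AHM,CD}, and fracture in \cite{BF}. The two were combined by Almi, Reggiani and Solombrino \cite{ARS}, whose result we extend.

Let $\Sigma\subset\R^2$ be a bounded open set with Lipschitz boundary, let $\Sigma_1:=\Sigma\times(-\frac12,\frac12)$, and let $1<p<\infty$. After rescaling, a film of thickness $\rho$ has energy
\[
\G_\rho(u):=\int_{\Sigma_1}W\Big(\nabla_\alpha u\,\Big|\,\frac1\rho\partial_3u\Big)dx+\int_{J_u}\Big|\Big(\nu_1,\nu_2,\frac{\nu_3}\rho\Big)\Big|\,d\mathcal H^2
\]
for $u\in GSBV^p(\Sigma_1,\R^3)$, and $\G_\rho:=+\infty$ on all other measurable maps. Here $\nabla_\alpha u=(\partial_1u|\partial_2u)$ and $\nu$ is the normal to the jump set $J_u$. Let $\mathbb G\subset\mathbb M^{3\times3}$ be either $\{\det F>0\}$ or $\{\det F=1\}$. Our only assumptions on $W\colon\mathbb M^{3\times3}\to[0,+\infty]$ are:
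\begin{itemize}
\item[$(H_1)$] $W$ is finite and continuous on $\mathbb G$, and $W=+\infty$ outside $\mathbb G$;
\item[$(H_2)$] $W(RF)=W(F)$ for every $R\in SO(3)$ and every $F$;
\item[$(H_3)$] $W(F)\ge c|F|^p-1/c$ for some $c>0$ and every $F$.
\end{itemize}
Set $W_0(A):=\inf_{\xi\in\R^3}W(A|\xi)$ for $A\in\M$. It is shown in \cite{ARS}, for $\mathbb G=\{\det F>0\}$, that the bulk density of the $\Gamma$-limit is the quasiconvex envelope $\Q W_0$, provided that $W$ blows up as $\det F\to0$ and
\begin{equation}\label{growth}
W(F)\le c_\delta(1+|F|^p)\qquad\text{for all $\delta>0$ and all $F\in\mathbb G$ with }\det F\ge\delta.
\end{equation}
Melillo and Reggiani \cite{MR} have since covered incompressible materials and cohesive surface energies, again under \eqref{growth}. Both papers mention weaker growth assumptions as a direction for further work. Indeed, \eqref{growth} and $(H_3)$ together exclude the Mooney--Rivlin energy $|F|^2+|\cof F|^2$, many Ogden energies, exponential energies and the usual fibre-reinforced ones. Moreover, a determinant constraint does not prevent distant parts of the film from overlapping. For this one needs injectivity almost everywhere, see \cite{GP}. Little is known about dimension reduction under this constraint; we refer to \cite{OR,BCHK}.

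We remove \eqref{growth} altogether and we allow for global injectivity. Let $\G_\rho^{\rm inj}(u):=\G_\rho(u)$ if $u$ is injective outside a null set, and $\G^{\rm inj}_\rho(u):=+\infty$ otherwise. With $Q:=(0,1)^2$, define
\[
\Q_pW_0(A):=\inf\Big\{\int_QW_0(A+\nabla\varphi)\,dx:\ \varphi\in W^{1,p}_0(Q,\R^3)\Big\}.
\]
Theorem \ref{main} states that both $\G_\rho$ and $\G_\rho^{\rm inj}$ $\Gamma$-converge to
\[
\G_0(u):=\begin{cases}\displaystyle\int_\Sigma\Q_pW_0(\nabla u)\,dx+\Hu(J_u)&\text{if }u\in\mathcal A,\\ +\infty&\text{otherwise,}\end{cases}
\]
where $\mathcal A$ consists of the maps in $GSBV^p(\Sigma_1,\R^3)$ independent of $x_3$, identified with maps on $\Sigma$. If $p\ge2$, or if \eqref{growth} holds, then $\Q_pW_0=\Q W_0$. If $p<2$, the formula of \cite{ARS} can fail without \eqref{growth}, because of cavitation (Remark \ref{example}).

The proof rests on frame indifference. A frame indifferent quasiconvex function on $\M$ does not increase when the deformation is composed with a $1$-Lipschitz map, a monotonicity which goes back to Pipkin \cite{Pi}. Hence it has a \emph{convex} minorant $\Phi$ with which it agrees on matrices of rank one. We first approximate a deformation by Lipschitz maps, controlling only $\Phi$. We then collapse the image of the set where the map was changed, so that the gradient there has rank at most one. If the area of that image cannot be made small, we show that cavitation is cheap and use it instead. Finally, self-intersections are removed by perforating the sheets which cross and interlocking them like a zip. The holes can be opened from cracks of arbitrarily small total length.

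Our collapsing lemma is a version for surfaces in $\R^3$ of the constructions used for Laczkovich's problem by Preiss and Matou\v sek in the plane (see \cite{Ma}), and recently by G\'asp\'ar \cite{Ga} in every dimension by means of proximal maps of convex functions. We use Brenier maps as in transport proofs of the Michael--Simon inequality \cite{Ca}. Lipschitz truncation comes from \cite{AF} and, in $SBV$, from \cite{Am}; approximation by horizontal cracks appears in a different setting in \cite{CDZ}. The correction of the determinant by an ordinary differential equation is taken from \cite{CD}. We treat only the Griffith surface energy and, unlike \cite{MR}, we need $(H_2)$. Cracks are used throughout the construction, so we make no claim about the $\Gamma$-limit without fracture.

\section{Notations and Preliminaries}

\subsection{Notations}
For $A=(A^1|A^2)\in\M$ we write $\Jac A:=|A^1\wedge A^2|$, so that the ellipse $A^T(B_1)\subset\R^2$ has area $\pi\Jac A$. The matrix $n\otimes\xi$ represents $h\mapsto(\xi\cdot h)n$. A \emph{contraction} is a matrix of operator norm at most one. For a symmetric convex body $K\subset\R^2$ with gauge $|\cdot|_K$ we put
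\[
\|A\|_K:=\max_{|n|=1}|A^Tn|_K .
\]
By John's theorem, $K$ lies between an ellipse and its dilate by $\sqrt2$. A planar set has \emph{size at most $s$} if it is covered by countably many open squares of total perimeter at most $s$. By the $5r$-covering lemma, for a finite measure $\mu$ and $\kappa>0$,
\begin{equation}\label{cover}
\{x:\ \mu(\overline B_r(x))>\kappa r\text{ for some }r>0\}\quad\text{has size at most }40\mu(\R^2)/\kappa.
\end{equation}
For $BV$, $SBV$ and $GSBV$ we follow \cite{AFP}.

\subsection{Known results}
We shall use the following facts.
\begin{itemize}
\item[(F1)] \cite{Da} If $f\ge0$ is Borel and locally bounded, its envelope $\Q f$, defined with test maps in $W^{1,\infty}_0$, is the largest quasiconvex function below $f$. Finite quasiconvex functions are rank-one convex and continuous, and their integrals are weakly$^*$ lower semicontinuous in $W^{1,\infty}$. If they have $p$-growth, the quasiconvexity inequality extends to test maps in $W^{1,p}_0$.
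\item[(F2)] \cite[Chapter 10]{DM} If $O$ is bounded and open and $u\in W^{1,\infty}(O,\R^3)$, there are countably piecewise affine $u_j\in u+W_0^{1,\infty}(O,\R^3)$ with $u_j\to u$ uniformly and $\nabla u_j\to\nabla u$ boundedly and a.e.
\item[(F3)] \cite[Theorem 4.14]{AFP} There are $\kappa,C>0$ such that, if $z\in SBV(B_r)$, $B_r\subset\R^2$, and $\Hu(J_z)\le\kappa r$, then for some constant $m$ we have $|z-m|\le Cr^{-1}\int_{B_r}|\nabla z|$ on at least $99\%$ of $B_r$.
\item[(F4)] \cite[Theorems 4.7, 4.8, 5.22, 5.29]{AFP} A uniformly bounded sequence in $SBV$, with gradients bounded in $L^p$ and jump sets of bounded measure, has a subsequence converging in $L^1$ to an $SBV$ map, with weakly convergent gradients. Along it $\int_{J_u}\psi(\nu)$ is lower semicontinuous for every norm $\psi$, and so is $\int h(\nabla u)$ for every quasiconvex $h\ge0$ with $p$-growth.
\item[(F5)] \cite[Theorems 2.12, 4.8]{Vi} If $O\subset\R^2$ is bounded and open and $|O|=\pi r^2$, there is a convex $r$-Lipschitz function $\chi$ on $\R^2$ whose Alexandrov Hessian has determinant one a.e.\ in $O$.
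\item[(F6)] \cite{Kr} For smooth $b$ and bounded, compactly supported $a_0\ge0$, the equation $\partial_\tau a+\partial_sb(a)=0$ has a weak solution $a\in C([0,\infty);L^1(\R))$ with $a(\cdot,0)=a_0$, $0\le a\le\|a_0\|_\infty$, and $\int f(a(s,\tau))\,ds\le\int f(a_0)\,ds$ for every convex $f\ge0$ with $f(0)=0$.
\end{itemize}

\subsection{Frame indifferent densities}

\begin{defn}
A function $g\colon\M\to[0,\infty)$ is \emph{admissible} if it is quasiconvex, $g(RA)=g(A)$ for $R\in O(3)$, $g(A)\ge c|A|^p-1/c$ for some $c>0$, and, in the case $p<2$,
\begin{equation}\label{cav}
|O|\,g(A)\le\int_Og(\nabla u)\,dx
\end{equation}
whenever $O\ni0$ is bounded and open, $u$ is locally Lipschitz on $\R^2\setminus\{0\}$ and bounded near $0$, and $u(x)=Ax$ outside $O$.
\end{defn}

For an admissible $g$ we set
\[
\bar g:=g-g(0),\qquad\phi(\xi):=\bar g(e_1\otimes\xi),\qquad\Phi(A):=\max_{|n|=1}\phi(A^Tn).
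\]

\begin{lem}\label{mono}
We have $g(PA)\le g(A)$ for every contraction $P$. Hence $g(\nabla(\Psi\circ v))\le g(\nabla v)$ a.e.\ if $\Psi\colon\R^3\to\R^3$ is $1$-Lipschitz and $v$ is Lipschitz. The functions $\phi$ and $\Phi$ are convex, even, nonnegative and $p$-coercive, they vanish at $0$, and $\Phi(PA)\le\Phi(A)$. Moreover $\Phi(A)\le\bar g(A)$, with equality if $\Jac A=0$.
\end{lem}

\begin{proof}
The function $\mu\mapsto g(\operatorname{diag}(\mu)A)$ is convex and even in each $\mu_i$. The singular value decomposition then gives the first claim. For the second, at a.e.\ point $|\nabla(\Psi\circ v)h|\le|\nabla v\,h|$ for all $h$, that is, $\nabla(\Psi\circ v)=P\nabla v$ with $P$ a contraction. The function $\phi$ is convex because $g$ is rank-one convex. Finally $\phi(A^Tn)=\bar g((n\otimes n)A)\le\bar g(A)$, with equality if $A=n\otimes\xi$. The other claims follow.
\end{proof}

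\section{Approximation Results without Growth Conditions}

In this section $g$ is admissible and $\Omega$ is an open square containing $\overline\Sigma$. We denote by $\mathcal W$ the set of pairs $(w,\Gamma)$ such that $\Gamma$ is a finite union of closed segments and $w\in W^{1,\infty}(\Omega\setminus\Gamma,\R^3)$.

\begin{thm}\label{approx}
\textup{(i)} For every $u\in GSBV^p(\Sigma,\R^3)$ there are $(w_j,\Gamma_j)\in\mathcal W$ such that $w_j\to u$ in measure on $\Sigma$ and
\[
\limsup_{j\to\infty}\Big(\int_\Sigma g(\nabla w_j)\,dx+\Hu(\Gamma_j\cap\Sigma)\Big)\le\int_\Sigma g(\nabla u)\,dx+\Hu(J_u).
\]
\textup{(ii)} The functions $g_j:=\Q\big(\min\{g,\,j(1+|\cdot|^p)\}\big)$, which are quasiconvex with $p$-growth, increase to $g$.
\end{thm}

We begin with the two main tools.

\begin{lem}[Collapse]\label{collapse}
Let $v\colon\R^2\to\R^3$ be Lipschitz and let $E$ be bounded and measurable. There is a $1$-Lipschitz map $\Psi\colon\R^3\to\R^3$ such that
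\[
\Jac\nabla(\Psi\circ v)=0\ \text{ a.e.\ in }E,\qquad\|\Psi-\Id\|_\infty\le20\Big(\int_E\Jac\nabla v\,dx\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $a(\Psi):=\int_E\Jac\nabla(\Psi\circ v)$. By the weak continuity of minors, $a$ is lower semicontinuous for the locally uniform convergence of $1$-Lipschitz maps. It therefore has a minimizer $\Psi$ in the compact class of $1$-Lipschitz maps satisfying
\begin{equation}\label{class}
\|\Psi-\Id\|_\infty+20\sqrt{a(\Psi)}\le20\sqrt{a(\Id)}.
\end{equation}
Let $w:=\Psi\circ v$, and suppose that $a:=a(\Psi)>0$.

There are a coordinate projection $\Pi\colon\R^3\to\R^2$ and a compact set $E'\subset E$ with $\int_{E'}|\det\nabla(\Pi w)|\ge a/4$. The compact set $Z:=\Pi w(E')$ has measure at most $a$. Apply (F5) to an open set $O\supset Z$ with $|O|\le2a$. Then $\Delta\chi\ge2$ on $O$ as a measure. After mollification, $\chi$ is smooth and convex with bounded Hessian, $|\nabla\chi|\le\sqrt a$, and $\Delta\chi\ge2$ on $Z$.

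Let $\Theta_t:=\Id-t\nabla(\chi\circ\Pi)$. Its gradient is $I-tH$ with $H\ge0$ bounded, so $\Theta_t$ is $1$-Lipschitz for small $t>0$. For $A$ of rank two we have, uniformly,
\[
\Jac((I-tH)A)=\big(1-t\operatorname{tr}_{\operatorname{Im}A}H+O(t^2)\big)\Jac A .
\]
The restriction of $\Pi$ to the plane $\operatorname{Im}A$ has singular values $1$ and $\gamma:=|\det\Pi A|/\Jac A$. Hence $\operatorname{tr}_{\operatorname{Im}A}H\ge\gamma^2\Delta\chi$. By the Cauchy--Schwarz inequality, $\int_{E'}\gamma^2\Jac\nabla w\ge(a/4)^2/a$. Thus
\[
a(\Theta_t\circ\Psi)\le\big(1-t/8+O(t^2)\big)a,\qquad\|\Theta_t-\Id\|_\infty\le t\sqrt a.
\]
For small $t$ the map $\Theta_t\circ\Psi$ still satisfies \eqref{class}, contradicting minimality.
\end{proof}

\begin{lem}[Truncation]\label{trunc}
There is an absolute constant $C_0$ with the following property. Let $K\subset\R^2$ be a symmetric convex body, and let $z\in SBV(\R^2,\R^3)$ be bounded and compactly supported, with $\Hu(J_z)<\infty$. Then there are a Lipschitz map $v$, a set $\omega$ of size at most $C_0\Hu(J_z)$, and a set $E$ such that
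\[
v=z\text{ a.e.\ off }\omega\cup E,\qquad\|\nabla v\|_K\le C_0\text{ a.e.\ off }\omega,\qquad|E|\le C_0\int_{\{\|\nabla z\|_K\ge1\}}\|\nabla z\|_K\,dx.
\]
\end{lem}

\begin{proof}
Arguing by components, we take $z$ scalar, and we use its precise representative. Rotating the axes and dividing $z$ and $K$ by a constant, we may assume that the John ellipse of $K$ has horizontal semiaxis $L\ge1$ and vertical semiaxis $1$. With $h:=|\nabla z|_K$ we have $|\nabla z|\le2Lh$ and $|\partial_2z|\le2h$. Put $e:=\int_{\{h\ge1\}}h$. Let $M$ be the maximal operator in the plane, and let $M_1,M_2$ be the uncentred maximal operators along horizontal and vertical lines. All constants below are absolute.

\textbf{Step 1: the isotropic estimate.} By \eqref{cover}, the points $x$ with $\Hu(J_z\cap B_r(x))>\kappa r$ for some $r$ lie in a union $\omega_0$ of discs $B_{r_i}(x_i)$ with $\sum r_i\le C\Hu(J_z)$. For $x\notin\omega_0$, (F3) gives constants $m_{x,r}$ with $|z-m_{x,r}|\le Cr\,M|\nabla z|(x)$ on $99\%$ of $B_r(x)$. Compare $m_{x,r}$ with $m_{x,r/2}$, and with $m_{y,r}$ for $r=|x-y|$. Summing over dyadic radii we get
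\begin{equation}\label{haj}
|z(x)-z(y)|\le C|x-y|\,\big(M|\nabla z|(x)+M|\nabla z|(y)\big)
\end{equation}
at all points $x,y\notin\omega_0$ of approximate continuity.

\textbf{Step 2: the good set.} The set $E_0:=\{Mh>2\}\cup\{M_2h>2\}$ has measure at most $Ce$. For a.e.\ $s$ the slice $z(s,\cdot)$ is in $SBV$, and the jump part $j_s$ of its derivative has $N(s)$ atoms, where $\int N\,ds\le\Hu(J_z)$. Let $G_0$ be the complement of $\omega_0\cup E_0$, minus a suitable null set. After dividing $z$ by an absolute constant, we have
\begin{equation}\label{good}
|z(x)-z(y)|\le L|x-y|,\qquad|z(s,t')-z(s,t)-j_s((t,t'))|\le t'-t
\end{equation}
whenever $x,y,(s,t),(s,t')\in G_0$ and $t<t'$. Let $G:=G_0\cap\{M_1\one_{\R^2\setminus G_0}\le1/4\}$.

Up to a null set, the complement of $G$ lies in $\{M_1\one_{E_0}>1/8\}\cup\{M_1\one_{\omega_0}>1/8\}$. The first set has measure at most $Ce$. The second has size at most $C\Hu(J_z)$. Indeed, suppose that $x\notin\bigcup B_{2r_i}(x_i)$ lies on a segment of length $r$, more than an eighth of which is in $\omega_0$. The discs meeting this segment have radii at most $r$. So $\mu:=\sum r_i\delta_{x_i}$ satisfies $\mu(\overline B_{2r}(x))>r/16$, and \eqref{cover} applies.

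\textbf{Step 3: horizontal cuts.} Let $d_0(x,y):=L|x_1-y_1|+|x_2-y_2|$ and let $P\subset G$ be finite. A pair $x,y\in P$ with $x_2\le y_2$ is \emph{steep} if $H:=|z(x)-z(y)|>8d_0(x,y)$. By \eqref{good} this forces $x_2<y_2$. We attach to the pair the intervals
\[
I:=\Big[x_1-\frac H{8L},\,x_1+\frac H{8L}\Big]\ni y_1,\qquad Y:=(x_2,y_2),
\]
and the \emph{class} $\lfloor\log_2H\rfloor$. We say that $s\in I$ \emph{sees} the pair if $(s,x_2),(s,y_2)\in G_0$. By the definition of $G$, at least half of the points of $I$ see the pair. For them, \eqref{good} yields
\begin{equation}\label{see}
H/2\le|j_s(Y)|\le3H/2.
\end{equation}

Let $\eps_0>0$ be less than half of every nonzero difference of heights of points of $P$. Go through the steep pairs by decreasing class and, within a class, by increasing $|Y|$. Skip a pair if some cut already made contains $I\times\{t\}$ for some $t\in Y$. Otherwise \emph{select} it, and make the two cuts $5I\times\{x_2+\eps_0\}$ and $5I\times\{y_2-\eps_0\}$, where $5I$ is concentric with $I$.

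Suppose that $(I',Y')$ is selected after $(I,Y)$ and that $I'\cap I\ne\emptyset$. Then $I'\subset5I$, so $Y'$ contains neither $x_2+\eps_0$ nor $y_2-\eps_0$. Therefore $Y'\cap Y=\emptyset$ or $Y'\subsetneq Y$, and the second case is impossible within one class.

Now fix $s$. To each selected pair seen by $s$ associate the set of atoms of $j_s$ in $Y$. These sets are nonempty by \eqref{see}, and any two are nested or disjoint. Hence there are at most $2N(s)$ distinct ones. By \eqref{see}, each arises from at most three classes, and from at most one pair in each class. So $s$ sees at most $6N(s)$ selected pairs. Integrating in $s$, we find that the union $F$ of all cuts satisfies
\[
\Hu(F)\le10\sum|I|\le120\,\Hu(J_z).
\]

Let $d$ be the path distance induced by $d_0$ in $\R^2\setminus F$. A path in $\R^2\setminus F$ joining a steep pair must leave $I\times\R$, so its length is at least $H/8$. Thus $z|_P$ is $8$-Lipschitz for $d$. McShane's extension, truncated at $\pm\|z\|_\infty$, gives a function $v_P$ with $v_P=z$ on $P$, and $|\partial_1v_P|\le8L$, $|\partial_2v_P|\le8$ off $F$. In particular $\nabla v_P\in CK$.

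\textbf{Step 4: conclusion.} Let $P$ increase to a dense subset of $G$. By (F4), a subsequence of $v_P$ converges in $L^1_{\rm loc}$ to some $\bar v\in SBV_{\rm loc}$, with $\nabla\bar v\in CK$ and $\Hu(J_{\bar v})\le120\Hu(J_z)$.

Let $x\in G$ and $y\in P$ with $|x-y|\le\eps$. If the vertical segment of half-length $\eps$ centred at $x$ misses $F$, we can move vertically from $x$ to the height $y_2$, at which there are no cuts, and then horizontally to $y$. Hence $|v_P(x)-z(x)|\le CL\eps$. The points $x$ whose segment meets $F$ have measure at most $2\eps\Hu(F)$. It follows that $\bar v=z$ a.e.\ in $G$.

Finally, by \eqref{haj} applied to $\bar v$, the function $\bar v$ agrees with a Lipschitz function $v$ a.e.\ outside a set of size at most $C\Hu(J_z)$. There $\nabla v=\nabla\bar v$ a.e.
\end{proof}

We shall truncate at sublevel sets of $\phi$. Define
\[
\lambda_0:=1,\qquad K_k:=\{\phi\le\lambda_k\},\qquad\lambda_{k+1}:=\max_{16K_k}\phi\ \ge16\lambda_k,
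\]
and write $\|\cdot\|_k:=\|\cdot\|_{K_k}$. Then $\|A\|_k\le1$ if and only if $\Phi(A)\le\lambda_k$, and $\|\cdot\|_{k+1}\le\frac1{16}\|\cdot\|_k$. Put
\[
m_k:=|K_k|,\qquad c_k:=\lambda_k/m_k,\qquad s_k:=\sum_{l\ge k}c_l\in(0,\infty].
\]
If $p\ge2$, then $m_k\le C\lambda_k$ and $s_k=\infty$. For a finite measure $\nu$ on $\M$ let
\[
e_k(\nu):=\int_{\{\Phi\ge\lambda_k\}}\|A\|_k\,d\nu(A).
\]
By convexity, $\lambda_k\|A\|_k\le\Phi(A)$ on the domain of this integral. The next two lemmas are proved in the Appendix.

\begin{lem}\label{levels}
If $\int\Phi\,d\nu<\infty$ and $n\ge1$, then
\[
\liminf_{k\to\infty}\ \min\{1,s_k\}\sum_{i=k}^{k+n-1}m_ie_i(\nu)=0.
\]
\end{lem}

\begin{lem}\label{price}
There is an absolute constant $C$ such that, if $\|A\|_{k+1}\le1$ and $0<\theta<1$, then
\[
\Jac A\le Cm_k\|A\|_k,\qquad\bar g(\theta A)\le\Phi(A)+\frac C{1-\theta}\,s_km_k\|A\|_k .
\]
\end{lem}

\begin{prop}\label{core}
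Let $z_j\in SBV(\R^2,\R^3)$ be bounded maps supported in $\overline\Omega$, with $\Hu(J_{z_j})<\infty$ and $\nabla z_j$ bounded in $L^p$. Assume that the images $\nu_j$ of the Lebesgue measure on $\Omega$ under $\nabla z_j$ converge weakly to a measure $\nu$ with $\int\Phi\,d\nu<\infty$. Let $\theta,\eps\in(0,1)$. Then there is $M_0$ such that for all large $j$ there are a Lipschitz map $v_j$, a $1$-Lipschitz map $\Psi_j$, and sets $\omega_j$ and $E_j\subset\Omega\setminus\omega_j$ with the following properties:
\begin{itemize}
\item[(a)] $\omega_j$ has size at most $C_\theta\Hu(J_{z_j})$, where $C_\theta$ depends only on $\theta$;
\item[(b)] $|\nabla v_j|\le M_0$ a.e.\ off $\omega_j$, and $v_j=\theta^2z_j$ a.e.\ in $\Omega\setminus(\omega_j\cup E_j)$;
\item[(c)] $\|\Psi_j-\Id\|_\infty\le\eps$ and $\int_{E_j}\big(1+g(\nabla(\Psi_j\circ v_j))\big)\,dx\le\eps$.
\end{itemize}
\end{prop}

\begin{proof}
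Fix an integer $n\ge2C_0/(1-\theta)$, and set
\[
b_k(\nu):=\sum_{i=k}^{k+n-1}m_ie_i(\nu),\qquad\tau_k(\nu):=\sum_{i=k}^{k+n-1}\lambda_ie_i(\nu)+\int_{\{\lambda_k\le\Phi\le\lambda_{k+n}\}}\Phi\,d\nu.
\]
We have $\tau_k(\nu)\le(n+1)\int_{\{\Phi\ge\lambda_k\}}\Phi\,d\nu\to0$. Given $\delta>0$, Lemma \ref{levels} provides $k$ such that $\tau_k(\nu)<\delta$ and $\min\{1,s_k\}b_k(\nu)<\delta$. If $s_0<\infty$ we also require $s_k\le1$. The integrands defining $b_k$ and $\tau_k$ are upper semicontinuous with at most linear growth, so the same inequalities hold for $\nu_j$ when $j$ is large. Fix such a $j$ and drop it from the notation.

For $k\le i<k+n$ let $v^i,\omega^i,E^i$ be given by Lemma \ref{trunc} for $K=K_i$. We add $\{\Phi(\nabla z)\ge\lambda_i\}$ to $E^i$, so that still $|E^i|\le Ce_i(\nu_j)$. Define
\[
v:=\frac{\theta^2}n\sum_iv^i,\qquad\omega:=\bigcup_i\omega^i,\qquad E:=\Omega\cap\bigcup_iE^i\setminus\omega .
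\]
Then (a) and (b) hold.

At a.e.\ $x\in E$, let $i$ be the largest index with $x\in E^i$. Then $\nabla v=\theta A$, where
\[
A=\theta(t\nabla z+B),\qquad0\le t\le1,\qquad\|B\|_i\le\frac{C_0}n\sum_{l\le i}16^{l-i}\le1-\theta .
\]
Here $t=0$ if $i=k+n-1$, and $\Phi(\nabla z)<\lambda_{i+1}$ otherwise. By convexity,
\[
\Phi(A)\le\Phi(t\nabla z)+\lambda_i,\qquad\|A\|_{i+1}\le1,\qquad\|A\|_i\le1+\|\nabla z\|_i .
\]
Since $\int_{E^i}(1+\|\nabla z\|_i)\le Ce_i(\nu_j)$, integration gives
\[
\int_E(1+\Phi(A))\,dx\le C\tau_k(\nu_j),\qquad\int_Em_i\|A\|_i\,dx\le Cb_k(\nu_j),
\]
where $i=i(x)$ in the last integral.

If $s_0=\infty$, Lemma \ref{price} gives $\int_E\Jac\nabla v\le C\delta$. Take $\Psi$ from Lemma \ref{collapse}. Then $\|\Psi-\Id\|_\infty\le C\sqrt\delta$, and by Lemma \ref{mono}
\[
\bar g(\nabla(\Psi\circ v))=\Phi(\nabla(\Psi\circ v))\le\Phi(A)\quad\text{a.e.\ in }E.
\]
If $s_0<\infty$, take $\Psi=\Id$. Lemma \ref{price} then gives $\int_E\bar g(\nabla v)\le C\delta/(1-\theta)$. In both cases (c) holds for small $\delta$.
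\end{proof}

Since $g$ is not controlled under reflections of the domain, we need a different way of extending maps across a line.

\begin{lem}\label{extend}
Let $(s,t)$ be orthonormal coordinates. Let $w$ be Lipschitz near each point of the segment $\ell:=(s_1,s_2)\times\{t_0\}$, with a uniform constant, and differentiable $\Hu$-a.e.\ on $\ell$. For every $T>0$ there is a Lipschitz map $\tilde w$ on $R:=(s_1,s_2)\times(t_0-T,t_0)$ with trace $w$ on $\ell$ and
\[
\int_Rg(\nabla\tilde w)\,dx\le T\int_\ell(1+g(\nabla w))\,d\Hu .
\]
\end{lem}

\begin{proof}
Let $a_0:=|\partial_sw(\cdot,t_0)|$, extended by zero. Write $w(\cdot,t_0)=\gamma\circ\sigma_0$, where $\sigma_0'=a_0$ and $\gamma\colon\R\to\R^3$ is $1$-Lipschitz. The function $f(a):=\min_b\phi(a,b)$ is convex and nonnegative, $f(0)=0$, and $f(a_0)\le\Phi(\nabla w)$ on $\ell$. By a partition of unity and the convexity of $\phi$, there is a smooth function $b$ with $\phi(a,b(a))\le f(a)+1$ for $0\le a\le\|a_0\|_\infty$.

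Take $a$ from (F6), with $\tau=t_0-t$. Then $\partial_ta=\partial_sb(a)$, so $(a,b(a))=\nabla\sigma$ for a Lipschitz function $\sigma$ with trace $\sigma_0$. The map $\tilde w:=\gamma\circ\sigma$ satisfies $\bar g(\nabla\tilde w)\le\phi(\nabla\sigma)\le f(a)+1$. It remains to use $\int f(a)\,ds\le\int f(a_0)\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
(i) We may assume that $\int_\Sigma g(\nabla u)<\infty$. Compose $u$ with smooth, compactly supported, $1$-Lipschitz maps which equal the identity on larger and larger balls. By Lemma \ref{mono} the energy does not increase, so we may assume that $u$ is bounded and in $SBV$. Extend $u$ by zero, and let $X:=(J_u\cap\Sigma)\cup\partial\Sigma$. Fix $\theta\in(0,1)$ and a small $\eta>0$. Constants may depend on $u$, $\Sigma$, $g$ and $\theta$, but not on $\eta$.

\textbf{Step 1: removing most of the crack.} The set $X$ is rectifiable and has finite length. We apply the Besicovitch covering theorem at points where $X$ has an approximate tangent, which we take to be a classical tangent on $\partial\Sigma$. This gives finitely many rectangles, written in adapted coordinates as
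\[
R_i=(-r_i,r_i)\times(-\eta r_i,\eta r_i),\qquad r_i\le\eta,\quad\sum r_i\le C,
\]
with the following properties:
\begin{itemize}
\item the rectangles $R_i'$ with the same centres and twice the height are pairwise disjoint;
\item $\Hu(X\setminus\bigcup R_i)\le C\eta$;
\item the rectangles centred in $\Sigma$ satisfy $\sum2r_i\le\Hu(J_u\cap\Sigma)$;
\item for those centred on $\partial\Sigma$, the bottom side does not meet $\Sigma$.
\end{itemize}
Choose a smooth $\zeta\colon\R^2\to[0,1]$, equal to $1$ outside $\bigcup R_i$, such that $\Hu(X\cap\{\zeta>0\})\le C\eta$. Put $z:=\theta\zeta u$. Then $\Hu(J_z)\le C\eta$, and by convexity
\[
\Phi(\nabla z)\le\Phi(\nabla u)+\Phi\big(\tfrac\theta{1-\theta}u\otimes\nabla\zeta\big)\in L^1(\Omega).
\]

\textbf{Step 2: bounded gradients.} Apply Proposition \ref{core} to the constant sequence $z$, with $\eps=\eta$. Let $w:=\Psi\circ v$, and redefine $w$ as $0$ on finitely many of the squares covering $\omega$. We take enough squares that the integral of $g(\nabla w)$ over the rest of $\omega$ is at most $\eta$. We obtain $(w,\Gamma_0)\in\mathcal W$ with $\Hu(\Gamma_0)\le C\eta$. Outside a set of measure at most $C\eta$ we have $w=\Psi(\theta^3u)$. By Lemma \ref{mono},
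\begin{equation}\label{local}
\int_Sg(\nabla w)\,dx\le\int_Sg(\nabla u)\,dx+2\eta\qquad\text{for all measurable }S\subset\Omega\setminus\textstyle\bigcup R_i .
\end{equation}

\textbf{Step 3: refilling the rectangles.} Let $L_i:=(-r_i,r_i)\times(\eta r_i,2\eta r_i)$. By averaging, there is a segment $\ell_i=(-r_i,r_i)\times\{t_i\}\subset L_i$, along which $w$ is a.e.\ differentiable and which meets $\Gamma_0$ in a finite number $N_i$ of points, such that
\[
\eta r_i\Big(N_i+\int_{\ell_i}(1+g(\nabla w))\,d\Hu\Big)\le\Hu(\Gamma_0\cap L_i)+\int_{L_i}(1+g(\nabla w))\,dx=:\delta_i .
\]
By \eqref{local}, and since $\sum|L_i|\le C\eta$, we have $\sum\delta_i\to0$ as $\eta\to0$. Redefine $w$ on $(-r_i,r_i)\times(-\eta r_i,t_i)$ by applying Lemma \ref{extend} to each component of $\ell_i\setminus\Gamma_0$. The bulk energy added is at most $3\sum\delta_i$. The new cracks are the bottom side of each $R_i$ and $N_i+2$ transversal segments of length at most $3\eta r_i$. Their length inside $\Sigma$ is at most $\Hu(J_u\cap\Sigma)+3\sum\delta_i+C\eta$. We conclude by letting $\eta\to0$ and then $\theta\to1$.

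\smallskip
(ii) Fix $A$ and let $\ell:=\sup_jg_j(A)\le g(A)$. We may assume that $\overline Q\subset\Omega$. Choose $\varphi_j\in W_0^{1,\infty}(Q,\R^3)$ with $\|\varphi_j\|_\infty\le1/j$ and
\[
\int_Q\min\{g,\,j(1+|\cdot|^p)\}(A+\nabla\varphi_j)\,dx\le\ell+1/j.
\]
Let $z_j:=\zeta Ax+\varphi_j$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ on $Q$. The gradients $\nabla z_j$ are bounded in $L^p$. Along a subsequence their distributions converge to a measure $\nu$, and $\int g\,d\nu<\infty$ by monotone convergence.

Apply Proposition \ref{core}, where now $\omega_j=\emptyset$. On $Q\setminus E_j$ we have $|\nabla z_j|\le M_0/\theta^2$, so for large $j$ the minimum above equals $g(\nabla z_j)$ there. By Lemma \ref{mono} and (c),
\[
\limsup_j\int_Qg(\nabla(\Psi_j\circ v_j))\,dx\le\ell+\eps.
\]
The maps $v_j$ are $M_0$-Lipschitz. Along a further subsequence, $v_j\to v$ and $\Psi_j\to\Psi$ locally uniformly. By (F1), $w:=\Psi\circ v$ satisfies $\int_Qg(\nabla w)\le\ell+\eps$. Moreover, $w$ coincides with $\bar w(x):=\Psi(\theta^2Ax)$ outside a subset of $Q$ of measure at most $\eps$.

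Now let $\eps\to0$ and $\theta\to1$. Then $\bar w\to Ax$ uniformly and $|\nabla\bar w|\le|A|$, so $\nabla\bar w\to A$ in $L^2(Q)$. Hence $\nabla w\to A$ in measure, and Fatou's lemma gives $g(A)\le\ell$.
\end{proof}

\section{Dimension Reduction under Global Injectivity}

\subsection{Statement of the main result}

\begin{thm}\label{main}
Let $1<p<\infty$ and let $W$ satisfy $(H_1)$--$(H_3)$. Then, with respect to convergence in measure on $\Sigma_1$,
\[
\Gamma\text{-}\lim_{\rho\to0}\G_\rho=\Gamma\text{-}\lim_{\rho\to0}\G^{\rm inj}_\rho=\G_0 .
\]
If $p\ge2$, or if \eqref{growth} holds, then $\Q_pW_0=\Q W_0$.
\end{thm}

The following proposition is proved in Subsection \ref{last}.

\begin{prop}\label{env}
The function $\Q_pW_0$ is admissible and satisfies $\Q_pW_0\le W_0$. It equals $\Q W_0$ if $p\ge2$ or if \eqref{growth} holds.
\end{prop}

\begin{rem}\label{example}
Let $1<p<2$ and $W(F)=|F|^p+|\cof F|^2+h(\det F)$ on $\mathbb G$, with $h\ge0$ continuous on $(0,\infty)$. Then $W_0\ge\Jac^2$, which is polyconvex, so $\Q W_0\ge\Jac^2$. On the other hand, testing with matrices with singular values $(t,t^{-1/2},t^{-1/2})$ and using Lemma \ref{mono}, we see that $\Q_pW_0$ has $p$-growth on rank-one matrices. Inequality \eqref{cav} with $u=Ax/|x|$ on the unit disc then gives $\Q_pW_0(A)\le C(1+|A|^p)$ for all $A$. Thus $\Q_pW_0\neq\Q W_0$. The mechanism is that of Ball and Murat \cite{BM}.
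\end{rem}

\begin{prop}\label{liminf}
If $u_\rho\to u$ in measure, then $\G_0(u)\le\liminf_{\rho\to0}\G_\rho(u_\rho)$.
\end{prop}

\begin{proof}
We may assume that the lower limit is a finite limit. Let $T$ be one of the smooth $1$-Lipschitz truncations used in the proof of Theorem \ref{approx}. We apply (F4) to $T\circ u_\rho$ and let $T$ tend to the identity. By $(H_3)$ we obtain $u\in GSBV^p(\Sigma_1,\R^3)$ and $\partial_3u=0$. For every $r>0$, the lower limit of the surface energies is at least $\int_{J_u}|(\nu_1,\nu_2,\nu_3/r)|\,d\mathcal H^2$. Hence $\nu_3=0$ on $J_u$, so that $u\in\mathcal A$, and this lower limit is at least $\mathcal H^2(J_u)$.

Let $g:=\Q_pW_0$, and let $g_j$ be as in Theorem \ref{approx}(ii). By Lemma \ref{mono},
\[
g_j(\nabla_\alpha(T\circ u_\rho))\le g(\nabla_\alpha u_\rho)\le W(\nabla_\alpha u_\rho|\rho^{-1}\partial_3u_\rho).
\]
The function $(A|\xi)\mapsto g_j(A)$ is quasiconvex on $\mathbb M^{3\times3}$ and has $p$-growth. We conclude by (F4), letting $T\to\Id$ and $j\to\infty$.
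\end{proof}

\subsection{An intermediate step: injective recovery sequences for piecewise affine maps}

By $(H_1)$, $W_0$ is finite exactly on the matrices of rank two. It is upper semicontinuous, since $\xi$ can be rescaled so as to keep $\det(A|\xi)$ fixed when $A$ varies. It is $p$-coercive and invariant under $O(3)$, because $A$ is fixed by the reflection in a plane containing its image.

Let $\mathrm{PA}$ be the set of maps $u$, possibly discontinuous, which are affine on each triangle of a finite triangulation of $\overline\Omega$. A \emph{node} of $u$ is a pair $(x,u|_T(x))$, where $x$ is a vertex of a triangle $T$. We call $u$ \emph{generic} if the values at any four or fewer distinct nodes are affinely independent. Any $u\in\mathrm{PA}$ can be made generic by an arbitrarily small change of its nodal values, and this creates no new jumps. We write $\G''$ for the $\Gamma$-upper limit of $\G^{\rm inj}_\rho$, which is lower semicontinuous.

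\begin{thm}\label{limsup}
For every $u\in\mathrm{PA}$,
\[
\G''(u)\le\int_\Sigma W_0(\nabla u)\,dx+\Hu(J_u\cap\Sigma).
\]
\end{thm}

\begin{proof}
By the semicontinuity of $W_0$ and of $\G''$ we may assume that $u$ is generic. Let $X$ be the simplicial complex obtained by gluing the closed triangles along their common nodes. Then $u$ is a continuous map on $X$, and $X$ projects onto $\overline\Omega$. Fix $\delta>0$.

\textbf{Step 1: the double set.} The images of two distinct triangles lie in distinct planes. If the triangles share two nodes, the images meet only along the common edge. Otherwise they meet in at most a segment. This segment does not run along an edge of either image, because by genericity both nodes of that edge would then be common.

Consequently there is a finite set $Y\subset\R^3$ such that the points outside $Y$ with several preimages in $X$ form finitely many disjoint open segments $e$. Each $u^{-1}(e)$ consists of $m_e$ segments, interior to distinct triangles and mapped bijectively onto $e$. Let $H_1$ be the union of the open discs of radius $r$ centred at the vertices of the triangulation and at the projections of the points of $u^{-1}(Y)$. We take $r$ so small that their total perimeter is at most $\delta$. Choose compact segments $e'\subset e$ such that $u^{-1}(e\setminus e')$ lies over the concentric discs of radius $r/2$.

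\textbf{Step 2: the zip.} Divide each $e'$ into $Nm_e$ equal intervals, labelled cyclically by $1,\dots,m_e$. From the $i$-th preimage of $e'$ remove everything except the open middle thirds of the intervals labelled $i$. The parts which are kept have pairwise disjoint images. The parts removed form $O(N)$ closed segments, whose lengths are comparable to $1/N$ and whose mutual distances are at least a constant times $1/N$.

For large $N$ these segments are contained in open discs $D_l$, of radii comparable to $1/N$, such that the concentric discs $(1+c)D_l$ are pairwise disjoint and compactly contained in the interiors of the triangles. Here $c>0$ does not depend on $N$. Fix $\kappa\in(0,1)$, independent of $N$, such that the discs $\kappa D_l$ have total perimeter at most $\delta$. Let $\psi$ be a smooth diffeomorphism of the plane, equal to the identity outside $\bigcup(1+c)D_l$, which maps $\kappa D_l$ onto $D_l$. We use rescaled copies of a single radial map, so that $\nabla\psi$ and $\nabla\psi^{-1}$ are bounded independently of $N$.

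Let $H:=H_1\cup\bigcup\kappa D_l$, and let $X_H$ be the compact part of $X$ lying over $\overline\Omega\setminus H$. For large $N$ we have $|\psi-\Id|<r/2$, so $u\circ\psi$ is injective on $X_H$. It differs from $u$ on a set of measure $O(1/N)$. Its gradient stays in a compact set of matrices of rank two which does not depend on $N$.

\textbf{Step 3: smoothing.} In $X_H$ triangles are glued only along edges. On two triangles with a common edge we can write $u=L+|\ell|\xi$, where $L$ is affine and $\ell$ is an affine function vanishing on the edge. By genericity $(\nabla L|\xi)$ is invertible. Replace $|\ell|$ by $\sigma\mu(\ell/\sigma)$, where $\mu$ is smooth, $|\mu'|\le1$, and $\mu(t)=|t|$ for $|t|\ge1$.

For small $\sigma$ the strips $\{|\ell|<\sigma\}$ of the different edges are disjoint in $X_H$ and miss the discs $(1+c)D_l$. We obtain a smooth immersion $w$ of $X_H$. Near each edge it is a graph over the plane of $L$, so it is injective on a neighbourhood independent of $\sigma$. As $\sigma\to0$ it converges uniformly to the injective map $u\circ\psi$. By compactness, $w$ is injective for small $\sigma$. Its gradient lies in a compact set of matrices of rank two independent of $N$ and $\sigma$.

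\textbf{Step 4: the director.} For each triangle $T$ choose $\xi_T$ with $W(\nabla u|\xi_T)\le W_0(\nabla u)+\delta$ on $T$. Let $\chi_T$ be a smooth cut-off function supported in the interior of $T\cap\{w=u\}$. On $T$ set
\[
b:=\chi_T\xi_T+(1-\chi_T)\frac{\partial_1w\wedge\partial_2w}{|\partial_1w\wedge\partial_2w|^2}.
\]
The determinant is linear in the last column, so $(\nabla w|b)$ lies in a compact subset of $\mathbb G$ independent of $N$, $\sigma$ and $\chi_T$. Take $N$ large, $\sigma$ small, and $\chi_T=1$ on most of $T\setminus H$. Then $w=u$ outside $H$ and a set of measure at most $\delta$, and
\[
\int_{\Sigma\setminus H}W(\nabla w|b)\,dx\le\int_\Sigma W_0(\nabla u)\,dx+\delta(1+|\Sigma|).
\]

\textbf{Step 5: thickening.} Following \cite{CD}, for $x\in X_H$ and small $|s|$ solve
\[
\partial_s\gamma=\frac{\det(\nabla w|b)}{\det(\nabla w+\gamma\nabla b\,|\,b)},\qquad\gamma(x,0)=0,
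\]
and put $y(x,s):=w(x)+\gamma(x,s)b(x)$. Then $y$ is smooth, $\det\nabla y=\det(\nabla w|b)$, and $\nabla y\to(\nabla w|b)$ uniformly as $s\to0$. The map $y$ is injective on the compact set $X_H\times\{0\}$, and it is locally injective near this set by the inverse function theorem. Hence it is injective on $X_H\times[-s_0,s_0]$ for some $s_0>0$. For $x\in H$ put $y(x,s):=(x,s)+y_0$, with $y_0$ so large that the two images are disjoint.

The maps $u_\rho(x):=y(x_1,x_2,\rho x_3)$ are injective outside a null set. Their jump sets are vertical and lie over $J_u\cup\partial H$. Therefore
\[
\limsup_{\rho\to0}\G^{\rm inj}_\rho(u_\rho)\le\int_\Sigma W_0(\nabla u)\,dx+\Hu(J_u\cap\Sigma)+C\delta,
\]
with $C$ independent of $\delta$. As $\rho\to0$, $u_\rho$ converges to a map which equals $u$ outside a set of measure at most $C\delta$. We let $\delta\to0$ and use the lower semicontinuity of $\G''$.
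\end{proof}

\subsection{Proof of the main theorem}\label{last}

Choose a continuous nondecreasing function $\beta$ such that $\beta(t)\ge t^p$, and such that $\beta(t)\ge W_0(B)$ whenever $|B|^2\le t^2+2$ and $B^TB\ge I/4$. Set
\[
V(A):=\min\{W_0(A),\beta(|A|)\}.
\]
This function is finite, upper semicontinuous, $p$-coercive and invariant under $O(3)$.

\begin{lem}\label{corr}
Let $A\in\M$ and $\eps>0$, and let $O$ be bounded and open.
\begin{itemize}
\item[(i)] There is $\varphi\in W^{1,\infty}_0(O,\R^3)$ with $|\nabla\varphi|\le2$ and $W_0(A+\nabla\varphi)\le V(A)$ a.e.
\item[(ii)] If $A$ has rank two and $O$ is a triangle, there is a continuous, finitely piecewise affine $\varphi$, vanishing on $\partial O$, with $|\varphi|\le\eps$ and $\int_O(W_0(A+\nabla\varphi)-V(A))^+dx\le\eps$.
\end{itemize}
\end{lem}

\begin{proof}
If $W_0(A)=V(A)$, take $\varphi=0$. Otherwise cover almost all of $O$ by small disjoint squares $S$ parallel to the axes. On each of them add $\operatorname{dist}(x,\partial S)\,n$, where $n\perp\operatorname{Im}A$ is a unit vector. This adds $e_1\otimes e_1$ or $e_2\otimes e_2$ to $A^TA$. Repeat the operation on each affine piece, with squares rotated by $\pi/4$. The resulting gradients $B$ satisfy $|B|^2=|A|^2+2$ and $B^TB\ge(1-1/\sqrt2)I$, which proves (i).

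For (ii), use finitely many squares at both stages. On the small set left over, the gradient takes one of finitely many values of rank two, which are fixed in advance.
\end{proof}

We call $\varphi\colon\R^2\to\R^3$ a \emph{singular test map} if it is bounded, compactly supported, and locally Lipschitz outside a compact $\Hu$-null set. If in addition $\nabla\varphi\in L^p$, then $\varphi\in W^{1,p}$, by absolute continuity on lines. Define
\[
g(A):=\inf\Big\{\int_QV(A+\nabla\varphi)\,dx:\ \varphi\text{ a singular test map with support in }Q\Big\}.
\]

\begin{lem}\label{insert}
Let $O$ be bounded and open, $u\in W^{1,\infty}(O,\R^3)$, and $\eps>0$. There is a singular test map $\varphi$, vanishing outside $O$ and with singular set contained in $O$, such that
\[
|\varphi|\le\eps,\qquad\int_OV(\nabla u+\nabla\varphi)\,dx\le\int_Og(\nabla u)\,dx+\eps .
\]
\end{lem}

\begin{proof}
First, $g$ is upper semicontinuous. Indeed, a competitor $\varphi$ for $A$ gives the competitor $\varphi+\zeta(A-A')x$ for $A'$, where $\zeta\in C_c^\infty(Q)$ equals $1$ near the support of $\varphi$. By (F2) and Fatou's lemma we may therefore assume that $u$ is countably piecewise affine. Choose finitely many disjoint small squares on which $u$ is affine and which cover most of $O$. Insert a rescaled, almost optimal competitor in each of them. On the remaining set $V(\nabla u)$ is bounded.
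\end{proof}

\begin{proof}[Proof of Proposition \ref{env}]
We show that $g$ is admissible and that $g=\Q_pW_0$. Clearly $g\le V\le W_0$, $g$ is invariant under $O(3)$, and $g$ is $p$-coercive by Jensen's inequality.

Let $u$ and $O$ be as in \eqref{cav}. By scaling we may assume that $\overline O\subset Q'\Subset Q_0$, where $Q_0$ is the unit square centred at $0$ and $Q'$ is a slightly smaller square. Apply Lemma \ref{insert} on the intersection of $Q'$ with each dyadic annulus centred at $0$, with summable errors. The singular sets, together with $\{0\}$, form a compact $\Hu$-null set. So we obtain a competitor for $g(A)$. Letting $Q'\uparrow Q_0$ we get $g(A)\le\int_{Q_0}g(\nabla u)$, which is \eqref{cav}. In particular $g$ is quasiconvex, and hence admissible.

The functions $g_j$ of Theorem \ref{approx}(ii) lie below $W_0$, are quasiconvex and have $p$-growth. By (F1), $g_j\le\Q_pW_0$, and so $g\le\Q_pW_0$.

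Conversely, let $\varphi$ be a competitor for $g(A)$ with finite energy. Up to a null set, $Q$ is a countable disjoint union of open squares on which $\varphi$ is Lipschitz. On each of them apply (F2), with summable errors in the energy, and then Lemma \ref{corr}(i) on each affine piece. By coercivity this produces a map in $W^{1,p}_0(Q,\R^3)$ whose $W_0$-energy exceeds $\int_QV(A+\nabla\varphi)$ by as little as we wish. Hence $\Q_pW_0\le g$. For Lipschitz $\varphi$ the same argument gives $\Q W_0=\Q V$.

If $p\ge2$, then $\Q V$ is admissible. By Theorem \ref{approx}(ii) it is a supremum of quasiconvex functions with $p$-growth, so $\Q V\le\Q_pW_0\le\Q W_0=\Q V$. If \eqref{growth} holds, we can take $\beta(t)=C(1+t^p)$. Then $\Q V$ itself has $p$-growth, and the same inequalities hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\G_\rho\le\G^{\rm inj}_\rho$, by Propositions \ref{env} and \ref{liminf} it only remains to show that $\G''\le\G_0$. We use the lower semicontinuity of $\G''$ at each step.

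Let $u\in\mathrm{PA}$ be generic. Applying Lemma \ref{corr}(ii) on each triangle, and then Theorem \ref{limsup}, we get
\[
\G''(u)\le\int_\Sigma V(\nabla u)\,dx+\Hu(J_u\cap\Sigma).
\]
Since $V$ is upper semicontinuous, this holds for all $u\in\mathrm{PA}$.

Next let $(w,\Gamma)\in\mathcal W$. Take a triangulation of $\overline\Omega$ having $\Gamma\cap\overline\Omega$ among its edges. Refine it repeatedly by dividing each triangle into four congruent ones, and interpolate $w$ on each triangle. The interpolants jump only on $\Gamma$ and converge uniformly to $w$, and their gradients converge boundedly and a.e. Thus
\begin{equation}\label{Vbound}
\G''(w)\le\int_\Sigma V(\nabla w)\,dx+\Hu(\Gamma\cap\Sigma).
\end{equation}

Now apply Lemma \ref{insert} to $w$ on $O=\Sigma\setminus\Gamma$. Cover the singular set of $\varphi$ by finitely many open squares of total perimeter at most $\eps$, and replace $w+\varphi$ by $0$ on them. The result belongs to $\mathcal W$, so \eqref{Vbound} applies to it. Letting $\eps\to0$ we obtain
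\[
\G''(w)\le\int_\Sigma\Q_pW_0(\nabla w)\,dx+\Hu(\Gamma\cap\Sigma)\qquad\text{for all }(w,\Gamma)\in\mathcal W.
\]
Theorem \ref{approx}(i), applied to $\Q_pW_0$, completes the proof.
\end{proof}

\section{Appendix}

We prove Lemmas \ref{levels} and \ref{price}. Let $\Lambda_k:=\max_{K_{k+1}}|\cdot|_{K_k}$. By convexity, $\Lambda_k\le\lambda_{k+1}/\lambda_k$.

Choose linear coordinates in which $\overline B_1\subset K_k\subset\sqrt2\,\overline B_1$. By the definition of $\lambda_{k+1}$, some boundary point of $K_{k+1}$ lies in $16K_k$. Hence $K_{k+1}$ is contained in a symmetric strip of half-width $16\sqrt2$. It also contains $16B_1$ and a point of length at least $\Lambda_k$, and therefore a rhombus of area $32\Lambda_k$. It follows that
\begin{equation}\label{geom}
|K_{k+1}\cap tK_k|\le Ctm_k\quad(t>0),\qquad\frac{16}\pi\Lambda_km_k\le m_{k+1}\le C\Lambda_km_k .
\end{equation}
In particular $c_k\le Cc_{k+1}$.

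\begin{proof}[Proof of Lemma \ref{levels}]
Put $N_k(A):=\lambda_k\|A\|_k$. From $\|A\|_k\le\Lambda_k\|A\|_{k+1}$ and \eqref{geom} we get
\[
N_k\le\min\Big\{1,\frac\pi{16}\frac{c_k}{c_{k+1}}\Big\}N_{k+1}.
\]
Let $S:=\{k\ge1:c_k\ge c_{k-1}/2\}$. Then $N_k$ is nondecreasing in $k$, and $N_{k-1}\le N_k/2$ for $k\in S$. So for fixed $0\le i<n$, the sequence $(N_{k+i})_{k\in S}$ at least doubles every $n$ terms. Since $N_l\le\Phi$ on $\{\Phi\ge\lambda_l\}$, we deduce
\[
\sum_{k\in S}N_{k+i}\one_{\{\Phi\ge\lambda_{k+i}\}}\le2n\Phi .
\]
Write $b_k:=\sum_{i<n}m_{k+i}e_{k+i}(\nu)$. Then $c_kb_k\le C^n\sum_{i<n}\lambda_{k+i}e_{k+i}(\nu)$, and therefore
\[
c_kb_k\to0,\qquad\sum_{k\in S}c_kb_k<\infty .
\]

If $S$ is finite, then $s_k\le2c_k$ for large $k$, and we are done. If $S$ is infinite, then $s_k\le2\sum_{l\in S,\,l\ge k}c_l$ for $k\in S$. Hence $\sum_{k\in S}c_k/\min\{1,s_k\}=\infty$. This is obvious when $s_0=\infty$, and otherwise it is Dini's theorem on the tails of a convergent series. Comparing the two series proves the lemma.
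\end{proof}

\begin{proof}[Proof of Lemma \ref{price}]
The ellipse $A^T(B_1)$ lies in $K_{k+1}\cap\|A\|_kK_k$, so the first inequality follows from \eqref{geom}. For the second we may assume that $s_0<\infty$. Then $p<2$ and \eqref{cav} is available. Put
\[
G_k(t):=\max\{\bar g(B):\|B\|_k\le t\}.
\]

\textbf{Step 1: cavitation.} We claim that $G_k(t_0)\le Cm_ks_k$ for an absolute constant $t_0>0$. Choose $T_l\in\mathbb M^{2\times2}$ with $\det T_l>0$ and $T_l^T(\overline B_1)\subset K_l\subset\sqrt2\,T_l^T(\overline B_1)$. Then $\|B\|_l$ is comparable to $|BT_l^{-1}|$. The ellipses $D_l:=\{|T_lx|<1\}$ have area comparable to $1/m_l$. The least singular value of $T_{l+1}T_l^{-1}$ lies between $8$ and $16\sqrt2$. Hence $2D_{l+1}\subset\frac12D_l$, and there is a unit vector $e$ with $|(T_{l+1}T_l^{-1})^Te|\le16\sqrt2$.

Let $h(t):=\min\{1,\max\{0,(1+t)/2\}\}$ and $U_0(y):=\exp(\pm i\pi h(y\cdot e))\in\mathbb S^1$, with opposite signs on the two sides of the line $\R e$. This map is locally Lipschitz outside the segment $[-e,e]$. We choose the signs so that it has degree one around the segment.

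Define $U\colon\overline{D_l}\setminus D_{l+1}\to\mathbb S^1$ as follows. On $\frac12D_l\setminus2D_{l+1}$ let $U(x):=U_0(T_{l+1}x)$. On $\partial D_l$ let $U(x):=T_lx$, and on $\partial D_{l+1}$ let $U(x):=T_{l+1}x$. The two remaining collars are round in the variables $T_lx$ and $T_{l+1}x$, respectively. In these variables the boundary data are $C$-Lipschitz maps of degree one, and we interpolate their angles linearly in the radial direction. We obtain
\[
|\nabla U\,T_l^{-1}|\le C\ \text{ on }D_l\setminus2D_{l+1},\qquad|\nabla U\,T_{l+1}^{-1}|\le C\ \text{ on }2D_{l+1}\setminus D_{l+1}.
\]
These maps fit together to a locally Lipschitz map $U$ on $\overline{D_k}\setminus\{0\}$.

Given $\|B\|_k\le t_0$, let $u:=BT_k^{-1}U$ in $D_k$ and $u:=Bx$ outside. In $D_k$ the gradient of $u$ has rank at most one, so $\bar g(\nabla u)=\Phi(\nabla u)$. If $t_0$ is small, this is at most $\lambda_l$ on $D_l\setminus2D_{l+1}$ and at most $\lambda_{l+1}$ on $2D_{l+1}\setminus D_{l+1}$. By \eqref{cav},
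\[
|D_k|\,\bar g(B)\le5\sum_{l\ge k}\lambda_l|D_l|\le Cs_k,
\]
which proves the claim.

\textbf{Step 2: lamination.} We claim that for all $A$ and all $\sigma>0$,
\begin{equation}\label{lam}
\bar g(A)\le\Phi(A)+\frac{\|A\|_k}{\sigma\Lambda_k}\,G_{k+1}(\|A\|_{k+1}+\sigma).
\end{equation}
Choose $\xi$ with $|\xi|_{K_{k+1}}=1$ and $|\xi|_{K_k}=\Lambda_k$. Let $P$ be the orthogonal projection onto a line containing $A\xi^\perp$. Then $A=PA+\tau\,n\otimes\xi$ with $|n|=1$ and $\tau\ge0$. Since $I-P$ is a contraction, $\tau\Lambda_k\le\|A\|_k$. If $\tau>\sigma$, then \eqref{lam} is trivial. Otherwise, rank-one convexity gives
\[
\bar g(A)\le\bar g(PA)+\frac\tau\sigma\,\bar g(PA+\sigma n\otimes\xi),
\]
and $\bar g(PA)=\Phi(PA)\le\Phi(A)$. This proves \eqref{lam}.

\textbf{Step 3: conclusion.} For $\|A\|_k\le t\le1$, use \eqref{lam} with $\sigma=t/4$. Together with \eqref{geom} this gives
\[
\frac{G_k(t)}{m_k}\le c_k+C\,\frac{G_{k+1}(t/2)}{m_{k+1}} .
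\]
After a fixed number of iterations Step 1 applies, so $G_k(1)\le Cm_ks_k$ for every $k$. Finally, for $\|A\|_{k+1}\le1$, we apply \eqref{lam} to $\theta A$ with $\sigma=1-\theta$, and use $m_{k+1}\le C\Lambda_km_k$.
\end{proof}

\end{document}
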